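\documentclass{article}

\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\drm}{\mathrm{d}}
\newcommand{\euler}{\mathrm{e}}
\newcommand{\qm}{q_{\min}}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Bonnet-Myers and Buser inequalities on graphs\\ without the Kato condition}
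\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider finite graphs whose Laplacian $L$ and Bakry-\'Emery curvature $\rho$ satisfy $\frac12L+\rho\geq K$. For $K>0$, we show that the average distance is at most $D/K$, where $D$ is the maximal degree, and that unweighted graphs have diameter at most $8(D/K)^{3/2}\log(2D)$. The first bound is sharp, and the second one is sharp up to the constant. For $K=0$, we prove Buser's inequality. This removes the Kato condition from two theorems of M\"unch and Rose. We also show that it cannot be removed from their Harnack inequality, and that the coefficient $\frac12$ is the largest possible for weighted graphs.
\end{abstract}

\section{Introduction}

A lower bound on the Bakry-\'Emery curvature of a graph controls its diameter \cite{LMP}, its isoperimetry \cite{KKRT,LP} and, by recent work, its volume \cite{GHH,DLZ}. These theorems require the bound at every vertex. Exceptional sets were admitted in \cite{LMPR}, and integral bounds on the Lin-Lu-Yau curvature were studied in \cite{RO}. Here we are concerned with the spectral condition
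\begin{equation}\label{spec}
\gamma L+\rho\geq K,
\end{equation}
where $L\geq0$ is the Laplacian, $\rho(x)$ is the curvature at the vertex $x$, and $\gamma>0$. The larger $\gamma$ is, the weaker the condition. For its role on manifolds, see \cite{Li,CR,AX}.

M\"unch and Rose \cite{MR} introduced \eqref{spec} on graphs, with $\gamma=\frac12$. They showed that for $K>0$ it gives the Lichnerowicz estimate $\lambda_1\geq K$ and a finite fundamental group. Their diameter bound, Buser inequality and Harnack inequality need the stronger Kato condition
\begin{equation}\label{kato}
\int_0^T\Vert \euler^{-tL}(\rho-K)_-\Vert_\infty\,\drm t\leq\frac14\left(1-\euler^{-KT/2}\right),\qquad K,T>0,
\end{equation}
and have constants exponential in $KT$. We determine for each of these three results what remains true under \eqref{spec} alone.

For the diameter, there is still a bound, but it has a different order. Let $D$ be the maximal degree. Pointwise curvature at least $K$ gives $\diam G\leq 2D/K$ \cite{LMP}, and \eqref{kato} gives $\diam G\leq4\euler^{KT/2}D/K$ \cite{MR}. For finite unweighted graphs with $\frac12L+\rho\geq K>0$ we prove
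\[
\diam G\leq 8\,(D/K)^{3/2}\log(2D).
\]
For every sufficiently large value of $D/K$, we construct graphs attaining this bound up to a constant factor. In contrast, the average distance is at most $D/K$, just as under a pointwise bound.

Buser's inequality keeps its usual form. If $\gamma L+\rho\geq-\kappa$ with $\gamma\leq\frac12$ and $\kappa\geq0$, then
\[
\lambda_1\leq C\left(h^2/\qm+h\sqrt{\kappa/\qm}\right),
\]
where $h$ is the Cheeger constant and $\qm$ is the smallest jump rate. For $\gamma<\frac12$, the constant depends only on $\gamma$. As \eqref{kato} implies $\frac14L+\rho\geq0$, this contains \cite[Theorem~7.2]{MR} with a constant free of $K$ and $T$. At $\gamma=\frac12$, our constant depends on $D/\qm$, and for $\gamma>\frac12$ the inequality is false even when $D/\qm$ is bounded.

The Harnack inequality fails for every $\gamma>0$. Hence, so does the uniform gradient estimate behind Ledoux's proof of Buser's inequality \cite{Led} and its discrete versions \cite{KKRT,LP,MR}. We replace it by an energy estimate for a majorant of the gradient, which allows us to cut off the set where the gradient is large.

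\section{The setup}

\subsection{Graph Laplacians and the curvature function}

A graph $G=(V,w,m)$ has symmetric edge weights $w\geq0$, with $w(x,x)=0$, and a vertex measure $m>0$. We write $x\sim y$ if $w(x,y)>0$, and $d$ for the combinatorial distance. Unless stated otherwise, graphs are finite and connected with at least two vertices. We call $G$ \emph{unweighted} if $m=1$ and $w\in\{0,1\}$. Put
\[
q(x,y):=\frac{w(x,y)}{m(x)},\quad \Deg(x):=\sum_yq(x,y),\quad D:=\max_x\Deg(x),\quad \qm:=\min_{x\sim y}q(x,y).
\]
Integrals, norms and inner products refer to $m$. With $\nabla_{xy}f:=f(y)-f(x)$, let
\[
\Delta f(x):=\sum_yq(x,y)\nabla_{xy}f,\qquad \Gamma(f,g)(x):=\frac12\sum_yq(x,y)\nabla_{xy}f\,\nabla_{xy}g,
\]
and $2\Gamma_2(f,g):=\Delta\Gamma(f,g)-\Gamma(f,\Delta g)-\Gamma(\Delta f,g)$. Further, $L:=-\Delta$, $P_t:=\euler^{-tL}$, and $\cE(f,g):=\int\Gamma(f,g)=\langle Lf,g\rangle$. Repeated arguments are written once. The first positive eigenvalue of $L$ is $\lambda_1$. Summation by parts gives
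\begin{equation}\label{parts}
\int\chi\,\Gamma(u,f)=\int f\,\bigl(\chi Lu-\Gamma(\chi,u)\bigr).
\end{equation}

\begin{definition}
The \emph{curvature} $\rho(x)$ is the largest number with $\Gamma_2f(x)\geq\rho(x)\Gamma f(x)$ for all $f$.
\end{definition}

If $f(x)=0$, expanding the definitions gives the well-known formula
\begin{equation}\label{gamma2}
4\Gamma_2f(x)=\sum_{y,z}q(x,y)q(y,z)\bigl(f(z)-2f(y)\bigr)^2-\sum_yq(x,y)\bigl(\Deg(x)+\Deg(y)\bigr)f(y)^2+2(\Delta f(x))^2.
\end{equation}
Our examples use the following three facts. First, the curvature of a Cartesian product is at least the minimum of the curvatures of the factors \cite{LP}. Second, if the edge set is fixed and the rates stay in a compact subset of $(0,\infty)$, then $\rho(x)$ is a Lipschitz function of the rates occurring in \eqref{gamma2}. Indeed, at distance two from $x$, a minimizer of $\Gamma_2f(x)/\Gamma f(x)$ equals twice an average of its values at distance one. Third, on a path or cycle with rates $a_x:=q(x,x+1)$ and $b_x:=q(x,x-1)$, we have
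\begin{equation}\label{path}
2\Gamma_2f(x)+\Deg(x)\Gamma f(x)\geq a_xs^2\,\frac{3b_{x+1}-a_{x+1}}2+b_xt^2\,\frac{3a_{x-1}-b_{x-1}}2+(a_xs-b_xt)^2,
\end{equation}
where $s=f(x+1)-f(x)$ and $t=f(x)-f(x-1)$. In particular, suppose that $a$ decreases and $b$ increases by at least $\eta$ across each edge at $x$. Then $2\Gamma_2f(x)\geq4\eta\Gamma f(x)+a_xb_x(s-t)^2$, so $\rho(x)\geq2\eta$.

\subsection{Spectral curvature bounds and the Kato condition}

\begin{definition}
Let $\gamma>0$ and $K\in\R$. We say that $G$ satisfies $SC(\gamma,K)$ if
\[
\gamma\,\cE(f)+\int\rho f^2\geq K\Vert f\Vert_2^2\quad\text{for all }f\colon V\to\R.
\]
\end{definition}

Every $(K,n,\rho)$-spectrally positive finite graph in the sense of \cite{MR} satisfies $SC(\frac12,K)$. To verify $SC(\gamma,K)$, it suffices to find $\phi>0$ with $(\gamma L+\rho)\phi\geq K\phi$, as one sees by pairing with the positive ground state. From \cite[Theorems~3.1 and~4.1]{MR} we use that $SC(\frac12,K)$ implies $\lambda_1\geq K$, and that on every graph
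\begin{equation}\label{grad}
\Gamma P_tf\leq\euler^{-t(L+2\rho)}\Gamma f.
\end{equation}

\begin{remark}
Assume \eqref{kato} and let $W:=(\rho-K)_-$. Splitting the resolvent integral into intervals of length $T$ gives $\Vert(L+K/2)^{-1}W\Vert_\infty\leq\frac14$. So $f\mapsto(L+K/2)^{-1}(Wf)$ has spectral radius at most $\frac14$, which means $W\leq\frac14(L+K/2)$ as forms. Thus \eqref{kato} implies $SC(\frac14,\frac78K)$.
\end{remark}

\section{Diameter bounds and spectrally positive curvature}

We combine the semigroup argument of \cite{LMP,MR} with an average over the base point. Under a pointwise curvature bound, the average distance was estimated in \cite[Appendix~A]{Mu}, and a sharp volume bound is due to \cite{DLZ}. Let $\pi:=m/\vol V$, where $\vol U:=\int1_U$.

\begin{theorem}\label{thm:diam}
Let $G$ satisfy $SC(\frac12,K)$ with $K>0$. Then,
\[
\sum_{x,y}\pi(x)\pi(y)\,d(x,y)\leq\frac DK.
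\]
If each vertex has at most $n$ neighbors and $\mu:=\max m/\min m$, then
\[
\frac{\vol V}{\max m}\leq2(2n)^{D/K},\qquad \diam G\leq1+\sqrt{\frac D{2K}}\left(\frac DK\log(2n)+\log(4\mu)\right).
\]
In particular, if $G$ is unweighted, then $\diam G\leq8(D/K)^{3/2}\log(2D)$.
\end{theorem}

\begin{proof}
Fix $x$ and let $f:=d(x,\cdot)$, so that $\Gamma f\leq D/2$. By Cauchy-Schwarz and \eqref{grad},
\[
(\partial_tP_tf)^2\leq2D\,\Gamma P_tf\leq D^2\euler^{-t(L+2\rho)}1.
\]
Since $f(x)=0$ and $P_tf$ tends to the mean of $f$, we get
\[
\sum_y\pi(y)d(x,y)\leq D\int_0^\infty\bigl(\euler^{-t(L+2\rho)}1(x)\bigr)^{1/2}\,\drm t.
\]
By assumption, the $\pi$-mean of $\euler^{-t(L+2\rho)}1$ is at most $\euler^{-2Kt}$. Averaging over $x$ proves the first claim.

Now choose $x$ with $\sum_y\pi(y)d(x,y)\leq D/K$. At most $n^k$ vertices have distance $k$ from $x$, so Jensen's inequality gives the volume bound:
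\[
(2n)^{-D/K}\leq\sum_y\pi(y)(2n)^{-d(x,y)}\leq2\max\pi.
\]

For the diameter, we argue as in \cite{CFM}. The nonzero spectrum of $L$ lies in $[K,2D]$. Let $d(x,y)=k+1$. A rescaled Chebyshev polynomial $p$ of degree $k$ has $p(0)=1$ and $|p|\leq2\euler^{-k\sqrt{2K/D}}$ on $[K,2D]$. Hence,
\[
0=\frac{\langle1_x,p(L)1_y\rangle}{\vol V}\geq\pi(x)\pi(y)-2\euler^{-k\sqrt{2K/D}}\sqrt{\pi(x)\pi(y)}.
\]
Thus $k\leq\sqrt{D/(2K)}\log(2/\min\pi)$, and we insert the volume bound. For unweighted graphs, use $n=D$, $\mu=1$ and $D/K\geq\frac12$.
\end{proof}

\begin{remark}
Hypercubes have $\rho=2$ and attain the bound on the average distance. Finiteness of $G$ has to be assumed. The $3$-regular tree has $\rho=-1$ and $L\geq3-2\sqrt2$, so its twelfth Cartesian power has $\frac12L+\rho\geq17-12\sqrt2>0$.
\end{remark}

\section{Optimality of the diameter bound}

We show that both the exponent $\frac32$ and the logarithm are needed. Our graphs have a positively curved core and two almost flat ends along which the volume decays exponentially. We obtain them by sampling from a Markov chain.

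\subsection{Maximal correlation and curvature}

For random variables $Y,Z$ with finitely many values, let $\tau(Y,Z)$ be the largest $\tau\leq1$ such that
\[
\E\bigl(f(Y)-g(Z)\bigr)^2\geq\tau\Var f(Y)\quad\text{for all }f,g.
\]
Thus $1-\tau$ is the squared maximal correlation. Replacing $Y$ and $Z$ by functions of them does not decrease $\tau$. For independent pairs $(Y,Z)$ and $(Y',Z')$, the value of $\tau$ for $((Y,Y'),(Z,Z'))$ is the minimum of the two values \cite{Wit}. If $Y,Y'$ are i.i.d.\ and $Z$ is a symmetric function of them, then $2\E[f(Y)\mid Z]=\E[f(Y)+f(Y')\mid Z]$, so that
\begin{equation}\label{iid}
\E\Var\bigl(f(Y)\mid Z\bigr)=\frac12\Var f(Y)+\frac14\E\Var\bigl(f(Y)+f(Y')\mid Z\bigr).
\end{equation}
In particular $\tau(Y,Z)\geq\frac12$; compare \cite{DKS}. For a Markov chain $(X_k)$ with kernel $P$ and $X_0=x$, we put $\tau_P(x):=\tau(X_1,X_2)$.

\begin{lemma}\label{lem:sample}
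Let $\Lambda$ be a large integer, and let $P$ be an irreducible Markov kernel on a set $X$ with $|X|\leq\euler^\Lambda$. Suppose that $P$ has a reversible measure $\nu$ with $1\leq\nu\leq\Lambda$, and that its nonzero entries are at least $1/\Lambda$. Let $\delta\colon X\to[-1,1]$ satisfy $4\tau_P\geq2+\delta$, and assume $P(x,x)\geq\frac14$ whenever $\delta(x)>0$. Put $s:=\Lambda^{20}$.

Then there is a connected unweighted graph with vertex partition $(V_x)_{x\in X}$ such that every $v\in V_x$ has $(1+o(1))\,s\,(P(x,y)+1_{x=y})$ neighbors in $V_y$, and
\[
\rho(v)\geq s\bigl(c\,\delta_+(x)-\delta_-(x)-o(1)\bigr).
\]
Here $c>0$ is universal, and $o(1)$ tends to zero uniformly as $\Lambda\to\infty$.
\end{lemma}

\begin{proof}
Let $V_x$ consist of $\lceil\Lambda^3\nu(x)\rceil$ disjoint cliques of size $s$. Independently join vertices of $V_x$ and $V_y$ lying in different cliques with probability $p(x,y):=P(x,y)/(\Lambda^3\nu(y))$. This is symmetric, and either zero or at least $\Lambda^{-5}$. We call these edges random. With positive probability, the following hold simultaneously.
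\begin{enumerate}[(i)]
\item Each $v\in V_x$ has $(1+o(1))sp(x,y)$ neighbors in each clique of $V_y$ other than its own.
\item Distinct $v\in V_x$ and $v'\in V_z$ are joined by $(1+o(1))|V_y|p(x,y)p(y,z)$ paths of two random edges through $V_y$.
\item The matrix of random edges between $V_y$ and $V_z$ differs from the constant matrix $p(y,z)$ by at most $2sp(y,z)$ in operator norm.
\end{enumerate}
For (i) and (ii), apply Chernoff's bound to $\euler^{O(\Lambda)}$ binomial variables whose nonzero means exceed $\Lambda^{13}$. In (iii), the omitted pairs inside cliques contribute at most $sp(y,z)$. The centered matrix has norm $O(\sqrt{s\Lambda^4})=O(\Lambda^{12})$ outside an event of probability $O(\euler^{-s})$ \cite[Section~4.4]{Ver}. Property (i) gives connectedness and the numbers of neighbors.

Fix $v\in V_x$ and $f$ with $f(v)=0$. A step of type $0$ follows a uniformly chosen clique edge, and a step of type $1$ a uniformly chosen random edge. Starting at $v$, let $\alpha_i$ be the value of $f$ after a step of type $i$, and $\zeta_{ik}$ its value after a further step of type $k$. Put
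\[
a_i:=\E\alpha_i,\quad v_i:=\Var\alpha_i,\quad A:=\E\alpha_0^2+\E\alpha_1^2,\quad Q:=4s^{-2}\Gamma_2f(v).
\]
We write $\approx$ and $\gtrsim$ for relations holding up to an additive error $o(A+\sum\E\zeta_{ik}^2)$. We have $2\Gamma f(v)=(1+o(1))sA$ and, by \eqref{gamma2},
\begin{equation}\label{Q}
Q\approx\sum_{i,k}\E(\zeta_{ik}-2\alpha_i)^2-4A+2(a_0+a_1)^2.
\end{equation}
In particular, the errors are $o(A+|Q|)$.

Let $z_k$ and $w_k$ be the mean and variance of $f$ at a uniform point of $V_{X_k}$, where $X_0=x$. By (i), both $\zeta_{01}$ and $\zeta_{10}$ have approximately mean $z_1$ and variance $w_1$. (They miss the clique of $v$, which is only a fraction $o(1)$ of $V_x$.) By (ii), $\zeta_{11}$ has approximately mean $z_2$ and variance $w_2$. Clearly $\zeta_{00}$ has approximately mean $a_0$ and variance $v_0$, and $\Cov(\alpha_0,\zeta_{00})\approx0$.

Let $N_y$ be the set of random neighbors of $v$ in $V_y$. Let $F(y)$ and $H(z)$ be the averages of $f$ over $N_y$ and $V_z$. If $N_y$ is nonempty, then $s=o(\sqrt{|N_y||V_z|})$, and the same holds with the clique of $v$ in place of $N_y$. So (iii) yields $\Cov(\alpha_0,\zeta_{01})\approx0$ and $\Cov(\alpha_1,\zeta_{11})\approx\Cov(F(X_1),H(X_2))$. Therefore,
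\[
\Var(\zeta_{11}-2\alpha_1)\gtrsim\Var\bigl(H(X_2)-2F(X_1)\bigr)+4\bigl(v_1-\Var F(X_1)\bigr)\gtrsim(2+\delta)v_1,
\]
where $\delta=\delta(x)$. Moreover, $\Var\zeta_{10}+\Var(\zeta_{10}-2\alpha_1)\geq2v_1$. Separating variances and means in \eqref{Q}, we obtain $Q\approx Q_1+Q_2$ with
\begin{align*}
Q_1&:=\sum_{i,k}\Var(\zeta_{ik}-2\alpha_i)-4v_0-4v_1\gtrsim5v_0+\delta v_1,\\
Q_2&:=a_0^2+2(z_1-a_0-a_1)^2+(z_2-2a_1)^2.
\end{align*}
This proves the claim for $\delta\leq0$. If $\delta>0$, both $X_1$ and $X_2$ equal $x$ with probability at least $\frac1{16}$. Hence $(z_1-z_2)^2\leq C(w_1+w_2)\lesssim C'(Q_1+v_0+v_1)$. Since
\[
a_1=(z_2-z_1)+(z_1-a_0-a_1)-(z_2-2a_1)+a_0,
\]
we get $A\lesssim C(Q+v_1)$. As $\delta v_1\lesssim Q$, it follows that $\delta A\lesssim CQ$, which is the claim.
\end{proof}

\subsection{A chain with long ends}

Fix an integer $\ell\geq8$. In this subsection, asymptotics refer to $n\to\infty$ with $\ell$ fixed. Put
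\[
r:=\ell^2,\qquad N:=(r+1)n,\qquad \vartheta:=\frac{\ell-4}{\ell+4},\qquad M:=\lceil\vartheta^{-n}\rceil.
\]
The \emph{level chain} on $\{-N,\dots,N\}$ makes the steps $+1,0,-1$ with probabilities $a_j$, $\frac12$ and $b_j:=\frac12-a_j$, where
\[
a_{-N}:=\tfrac12,\qquad a_N:=0,\qquad a_j:=\tfrac14-\ell^{-2}\max\{-\ell,\min\{j,\ell\}\}\quad\text{for }|j|<N.
\]
We add $r$ digits $\omega\in(\Z/M\Z)^r$. Let $\sigma(t):=(|t|/n-1)_+$ and $[k]:=\{1,\dots,k\}$. In a step from level $j$ to level $j'$, possibly with $j'=j$, we add to $\omega$ a vector $\xi$. It is uniform among the vectors vanishing outside the random set
\[
S:=S^*\cup\Bigl[\bigl\lfloor\sigma\bigl(\tfrac{j+j'}2\bigr)+\theta\bigr\rfloor\Bigr].
\]
Here $\theta$ is uniform in $[0,1)$, and independently $S^*$ is empty with probability $\frac12$ and a uniform singleton in $[r]$ otherwise.

The transition probabilities from $(j,\omega)$ do not depend on the first $k(j):=\lfloor\sigma(|j|-\frac12)\rfloor$ digits. Forgetting these digits therefore gives a Markov chain, whose kernel we call $P$. The loss of digits compensates for the exponential decay of the measure of the levels.

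\begin{lemma}\label{lem:chain}
For large $n$, the kernel $P$ satisfies the assumptions of Lemma~\ref{lem:sample} with $\Lambda=M^4$, where $\delta=1/(4r)$ on the levels $|j|<\ell$ and $\delta=-o(1)$ elsewhere.
\end{lemma}

\begin{proof}
The reversible measure $\mu$ of the level chain is comparable to $\vartheta^{|j|}$, with constants depending on $\ell$. The law of $S$ is symmetric in $j,j'$, so $P$ is reversible for $\mu(j)M^{k(j)}$. Since $|j|/n-3\leq k(j)\leq|j|/n$, the values of this measure differ by a factor $O(M^3)$. A step changes at most three of the digits retained at its end, and $\sigma(\frac{j+j'}2)\in\frac1{2n}\Z$. Hence the nonzero entries of $P$ are at least $(32rnM^3)^{-1}$. The chain is irreducible with at most $(2N+1)M^r$ states, and $P(x,x)\geq\frac14$ for $|j|<\ell$. It remains to estimate $\tau_P$.

\emph{The levels.} Let $j,j_1,j_2$ be the successive levels. Let $f(j)=0$, $f_\pm:=f(j\pm1)$ and $g(j_2):=\E[f(j_1)\mid j_2]$, with $g(j\pm2):=f_\pm$. Compare with two i.i.d.\ steps of law $(a_j,\frac12,b_j)$. Only the paths returning to $j$ contribute differently, so \eqref{iid} gives
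\[
\E(f(j_1)-g(j_2))^2\geq\tfrac12\Var f(j_1)+a_j(b_{j+1}-b_j)(f_+-g(j))^2+b_j(a_{j-1}-a_j)(f_--g(j))^2.
\]
Thus $\tau(j_1,j_2)\geq\frac12$. For $|j|<\ell$, both differences of rates equal $1/r$ and $a_j,b_j\geq\frac18$. Also $|g(j)|\leq\frac12\max|f_\pm|$, because $a_jb_{j+1}+b_ja_{j-1}\leq\frac14$. Hence $\tau(j_1,j_2)\geq\frac12+\frac1{16r}$ in this case.

\emph{The core.} For $|j|<\ell$, the increments $\xi_1,\xi_2$ are i.i.d.\ and independent of the levels. Let $f,g$ be functions on $(\Z/M\Z)^r$ with $f(0)=0$, and let $\eta,\eta'$ be independent and uniform on the $i$-th axis. Since $\eta,\eta',\eta+\eta'$ are pairwise independent,
\[
\E\bigl(f(\eta)+f(\eta')-g(\eta+\eta')\bigr)^2+\E\bigl(f(\eta)-g(\eta)\bigr)^2\geq2\Var f(\eta)+\tfrac12(\E f(\eta))^2\geq\tfrac12\E f(\eta)^2.
\]
The events $(S_1,S_2)=(\{i\},\{i\})$ and $(S_1,S_2)=(\{i\},\emptyset)$ have probability at least $1/(4r^2)$. Summing over $i$ gives
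\[
\E\bigl(f(\xi_1)+f(\xi_2)-g(\xi_1+\xi_2)\bigr)^2\geq\tfrac1{4r}\E f(\xi_1)^2.
\]
By \eqref{iid} and the rule for independent pairs, $\tau_P\geq\frac12+\frac1{16r}$ on these levels.

\emph{The ends.} It suffices to prove $\tau(Y,Z)\geq\frac12-o(1)$ along any sequence of initial levels $j=j(n)$, where
\[
Y:=(j_1,S_1,\xi_1),\qquad Z:=(j_2,S_1\cup S_2,\xi_1+\xi_2).
\]
Passing to a subsequence, assume $\sigma(j)\to\sigma_0$. Let $\E^0$ refer to the process with the same level chain and with $\sigma$ replaced by the constant $\sigma_0$. For that process, $\tau(Y,Z)\geq\frac12$ by \eqref{iid} and the rule for independent pairs. Call a subset of $[r]$ typical if $S_1$ equals it with positive probability under $\E^0$. Given the levels, each pair of typical sets has $1+o(1)$ times its probability under $\E^0$.

Let $\mathcal R$ be the event that $S_1$ is not typical. If $\sigma_0\notin\Z$, then $\mathcal R$ is null for large $n$ and we are done. Otherwise, let $\mathcal R':=\mathcal R\cap\{S_2=[\sigma_0]\}$. On $\mathcal R$, this event has probability at least $\frac12-o(1)$ given $Y$. On $\mathcal R'$, the set $S_1\cup S_2$ is a union of two typical sets. Given the levels, $\mathcal R$ has probability $o(1)$, and given also $S_1,S_2$, the law of $\xi_1+\xi_2$ depends only on $S_1\cup S_2$. Hence $\E[g^2;\mathcal R']\leq o(1)\E^0g^2$ uniformly in $g=g(Z)$.

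Now let $f=f(Y)$ with $\E^0f=0$. Then $\E^0f^2\leq2\E^0(f-g)^2$, and so $\E^0g^2\leq6\E^0(f-g)^2$. For fixed $\eps\in(0,1)$, we conclude
\begin{align*}
\E(f-g)^2&\geq(1-o(1))\E^0(f-g)^2+(1-\eps)\E[f^2;\mathcal R']-\eps^{-1}\E[g^2;\mathcal R']\\
&\geq\bigl(\tfrac{1-\eps}2-o(1)\bigr)\bigl(\E^0f^2+\E[f^2;\mathcal R]\bigr)\geq\bigl(\tfrac{1-\eps}2-o(1)\bigr)\E f^2.\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{thm:sharp}
For each $\gamma\in(0,\frac12]$ there are $c,R_0>0$ with the following property. For every $R\geq R_0$, there are unweighted graphs with arbitrarily large $D$ which satisfy $SC(\gamma,K)$ with $K=D/R$, and
\[
\diam G\geq c\,(D/K)^{3/2}\log(2D).
\]
\end{theorem}

\begin{proof}
Let $G$ be the graph given by Lemmas~\ref{lem:sample} and~\ref{lem:chain}. Then $D=(2+o(1))s$ and $\rho\geq-o(s)$. On the levels $|j|<\ell$ we have $\rho\geq\eps^2s/\ell^2$, with a universal $\eps\in(0,1)$. For $\phi:=\cosh(\eps j/\ell)$,
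\[
\frac{L\phi}{s\phi}=(b_j-a_j)\sinh\frac\eps\ell\,\tanh\frac{\eps j}\ell-\frac12\left(\cosh\frac\eps\ell-1\right)+o(1).
\]
The first term is nonnegative, and it is at least $\eps^2/\ell^2$ for $|j|\geq\ell$. The subtracted term is at most $\eps^2/(2\ell^2)$. For large $n$, we thus have $(\gamma L+\rho)\phi\geq\gamma\eps^2D\phi/(5\ell^2)$ everywhere. An edge changes the level by at most one, and $\log(2D)\leq Cn/\ell$. Hence,
\[
\diam G\geq2N\geq2\ell^2n\geq c\,\ell^3\log(2D).
\]
It remains to choose $\ell:=\lfloor\eps\sqrt{\gamma R/5}\rfloor$.
\end{proof}

The degrees of these graphs are large compared with $D/K$. We do not claim optimality for fixed $D$ and $K\to0$.

\section{Gradient estimates in energy norm}

For $\gamma<\frac12$, the integrated Bochner formula controls $\cE(\Gamma u)$. At $\gamma=\frac12$ this term cancels, and we control a majorant of $\Gamma u$ instead. To do so, we test the curvature inequality against products, as in Bakry's self-improvement argument for diffusions \cite{Bak}, and against point masses, a device also used in \cite{GHH}.

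\begin{theorem}\label{thm:energy}
Let $G$ satisfy $SC(\gamma,-\kappa)$ with $\gamma\leq\frac12$ and $\kappa\geq0$. For every $u\colon V\to\R$ there is $W\geq\Gamma u$ with $\Vert W\Vert_2\leq C\Vert\Gamma u\Vert_2$ and
\[
\cE(W)\leq C\left(\int\Gamma u\cdot\Gamma(u,Lu)+\kappa\Vert\Gamma u\Vert_2^2+\Vert Lu\Vert_\infty^2\,\cE(u)\right).
\]
For $\gamma<\frac12$, one can take $C=2/(1-2\gamma)$. For $\gamma=\frac12$, the constant depends only on $D/\qm$.
\end{theorem}

\begin{proof}
The form $B:=\Gamma_2-\rho\Gamma$ is positive semidefinite at every vertex. Put $\psi:=\Gamma u$ and
\[
b:=B(u)=\tfrac12\Delta\psi-\rho\psi+\Gamma(u,Lu)\geq0.
\]
Integrating against $\psi$ and applying $SC(\gamma,-\kappa)$ to $\psi$ gives
\begin{equation}\label{budget}
\int\psi b+\left(\tfrac12-\gamma\right)\cE(\psi)\leq\int\psi\,\Gamma(u,Lu)+\kappa\Vert\psi\Vert_2^2.
\end{equation}
For $\gamma<\frac12$, we take $W=\psi$.

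Now let $\gamma=\frac12$ and let $u$ be nonconstant. The statement is invariant under scaling $w$ and $\kappa$, so we assume $\qm=1$ and let $C$ depend on $D$. Each vertex has at most $D$ neighbors, and $m(y)\leq Dm(x)$ for $x\sim y$. By \eqref{gamma2}, we have $|\rho|\leq C$ and
\[
B(f)(x)\leq C(\osc_xf)^2,\qquad\text{where }\osc_xf:=\max_{d(x,z)\leq2}|f(z)-f(x)|.
\]

\emph{Step 1: The majorant.} Consider the symmetric operator
\[
Sg(x):=\frac12\sum_yq(x,y)(\nabla_{xy}u)^2g(y),
\]
which satisfies $S1=\psi$. Define
\[
v:=S\psi,\qquad \eta(x):=\sum_y(2D^2)^{-d(x,y)}\psi(y)b(y),\qquad \hat v:=v+\eta,\qquad W:=\sqrt{D\hat v}.
\]
Since $\psi(y)\geq\frac12(\nabla_{xy}u)^2$ for $y\sim x$, Cauchy-Schwarz gives $v\geq\psi^2/D$, so $W\geq\psi$. Further, $\int v=\Vert\psi\Vert_2^2$ and $\int\eta\leq2\int\psi b$. As $b(x)\leq C\sum_{d(x,y)\leq1}\psi(y)$, we obtain $\Vert W\Vert_2\leq C\Vert\psi\Vert_2$.

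\emph{Step 2: Comparison at neighbors.} If $d(x,z)=2$, polarizing \eqref{gamma2} gives
\[
4B(u,1_z)(x)=\sum_yq(x,y)q(y,z)\bigl(u(x)-2u(y)+u(z)\bigr).
\]
By Cauchy-Schwarz for $B$, this is at most $C\sqrt{b(x)}$ in absolute value. We may also exchange $x$ and $z$. Since $(\nabla_{xy}u)^2\leq2\psi(x)$ for $y\sim x$, it follows that
\begin{equation}\label{twostep}
(u(z)-u(x))^2\leq C\psi(x)+C\min\{b(x),b(z)\},\qquad d(x,z)\leq2.
\end{equation}
For $x\sim y\sim z$, the number $(\nabla_{yz}u)^2$ is therefore bounded by $C\psi(x)+Cb(z)$, as well as by $2\psi(z)$. So its square is at most $C\psi(x)^2+C\psi(z)b(z)$, and summing over $z$ yields
\[
\psi(y)^2\leq C\psi(x)^2+C\eta(x),\qquad x\sim y.
\]
We apply this twice in $v(y)\leq\psi(y)\max_{z\sim y}\psi(z)$, and use $\eta(y)\leq2D^2\eta(x)$. The result is $\hat v(y)\leq C\hat v(x)$ for $x\sim y$. In particular, $\hat v>0$. Put
\[
g:=\log\hat v,\qquad \omega(x):=\osc_xg\leq C,\qquad J:=\int\hat v\,\omega^2.
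\]
On each edge, the quantities $\nabla_{xy}\hat v\,\nabla_{xy}g$, $\hat v(x)(\nabla_{xy}g)^2$ and $(\nabla_{xy}W)^2$ are comparable. Also $|\cE(\eta,g)|=|\int\eta Lg|\leq C\int\psi b$. Hence,
\begin{equation}\label{J}
\cE(W)\leq CJ,\qquad J\leq C\cE(\hat v,g)\leq C\cE(v,g)+C\int\psi b.
\end{equation}

\emph{Step 3: An identity for $\cE(v,g)$.} Fix $x$, and let $\tilde u:=u-u(x)$, $\tilde g:=g-g(x)$ and $f_x:=\tilde u\tilde g$. The product rules give
\[
\Gamma(u,f_x)=Sg-g(x)\psi+\tilde u\,\Gamma(u,g),\qquad \Delta f_x=\tilde u\Delta g+\tilde g\Delta u+2\Gamma(u,g).
\]
With $T(x):=\frac12\sum_yq(x,y)\nabla_{xy}u\,\nabla_{xy}g\,\nabla_{xy}\Delta u$, we get at the vertex $x$
\begin{align*}
\Delta\Gamma(u,f_x)&=\Delta Sg-g\Delta\psi+\Delta u\,\Gamma(u,g)+2\Gamma(u,\Gamma(u,g)),\\
\Gamma(u,\Delta f_x)&=S\Delta g+T+\Delta u\,\Gamma(u,g)+2\Gamma(u,\Gamma(u,g)),\\
\Gamma(\Delta u,f_x)&=T.
\end{align*}
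Thus the function $\beta(x):=B(u,f_x)(x)$ satisfies
\[
2\beta=\Delta Sg-g\Delta\psi-S\Delta g-2\rho(Sg-g\psi)-2T.
\]
We integrate against $\psi$. By symmetry of $S$ we have $-\int\psi S\Delta g=\cE(v,g)$, and so
\[
\frac12\cE(v,g)=\int\psi(\beta+T)-\int\bigl(b-\Gamma(u,Lu)\bigr)(Sg-g\psi).
\]

\emph{Step 4: Conclusion.} Let $A:=\Vert Lu\Vert_\infty$. By Cauchy-Schwarz for $B$ and \eqref{twostep}, we have $|\beta|\leq C\omega\sqrt{b(\psi+b)}$. Moreover, $|T|\leq CA\omega\sqrt\psi$, $|\Gamma(u,Lu)|\leq CA\sqrt\psi$ and $|Sg-g\psi|\leq\omega\psi$. Using $\omega\leq C$ and $\psi^2\leq D\hat v$, we find
\[
\cE(v,g)\leq C\int\omega\psi^{3/2}\bigl(\sqrt b+A\bigr)+C\int\psi b\leq C\sqrt J\left(\int\psi b+A^2\cE(u)\right)^{1/2}+C\int\psi b.
\]
By \eqref{J}, this implies $\cE(W)\leq C\int\psi b+CA^2\cE(u)$. The claim now follows from \eqref{budget}.
\end{proof}

\section{Buser's inequality and spectral curvature bounds}

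For $U\subset V$, let $|\partial U|:=\sum_{x\in U,\,y\notin U}w(x,y)$. The Cheeger constant $h$ is the minimum of $|\partial U|/\vol U$ over nonempty $U$ with $\vol U\leq\frac12\vol V$. Throughout this section, constants depend only on $\gamma$ if $\gamma<\frac12$, and only on $D/\qm$ if $\gamma=\frac12$. We first bound the amount of heat leaving a set.

\begin{proposition}\label{prop:heat}
Let $G$ satisfy $SC(\gamma,-\kappa)$ with $\gamma\leq\frac12$ and $\kappa\geq0$. Then for all $U\subset V$ and all $T>0$ with $\kappa T\leq1$,
\[
\Vert1_U-P_T1_U\Vert_1\leq C\sqrt T\,\bigl\Vert\sqrt{\Gamma1_U}\bigr\Vert_1.
\]
\end{proposition}

\begin{proof}
We may assume $\emptyset\neq U\neq V$. We claim that for $0<t\leq T$,
\begin{equation}\label{scale}
\Bigl\langle1_U,\frac{L\euler^{-tL}}{1+tL}1_U\Bigr\rangle\leq\frac14\Bigl\langle1_U,\frac L{(1+tL)^2}1_U\Bigr\rangle+\frac C{\sqrt t}\bigl\Vert\sqrt{\Gamma1_U}\bigr\Vert_1.
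\end{equation}
After replacing $w$ by $tw$, we may assume $t=1$ and $\kappa\leq1$. Let $u_s:=P_s(1+L)^{-1}1_U$. The inner product on the right of \eqref{scale} is $\cE(u_0)$. Multiplying $w$ and $m$ by a common factor, we may assume $\cE(u_0)=1$. Since $Lu_0=1_U-u_0$, we have for $s\in[\frac12,1]$
\[
0\leq u_s\leq1,\qquad\Vert Lu_s\Vert_\infty\leq1,\qquad\cE(u_s)\leq1,\qquad\Vert Lu_s\Vert_2\leq1,
\]
the last two by the spectral theorem. Put $N(s):=\Vert\Gamma u_s\Vert_2^2>0$, so that $N'=-4\int\Gamma u_s\cdot\Gamma(u_s,Lu_s)$. Theorem~\ref{thm:energy} provides $W_s\geq\Gamma u_s$ with $\Vert W_s\Vert_2^2\leq CN$ and $\cE(W_s)\leq C((N')_-+N+1)$. By \eqref{parts},
\[
N\leq\int W_s\Gamma u_s=\int u_s\bigl(W_sLu_s-\Gamma(W_s,u_s)\bigr)\leq\Vert W_s\Vert_2+\cE(W_s)^{1/2}.
\]
Hence $N^2\leq C_1(1+(N')_-)$ on $[\frac12,1]$, for some $C_1\geq1$.

Suppose that $-N'>32C_1$ on this whole interval. Then $(1/N)'\geq1/(2C_1)$, so $N(\frac34)\leq8C_1$ and therefore $N(1)<0$, which is absurd. We can thus fix $s\in[\frac12,1]$ with $-N'(s)\leq32C_1$. For $u:=u_s$ and $W:=W_s$, it follows that $\Vert W\Vert_2+\cE(W)^{1/2}\leq C_2$.

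Let $\chi:=(1-W/(4C_2))_+$. Then $1-\chi\leq W/(4C_2)$ and $\cE(\chi)\leq\cE(W)/(4C_2)^2$, while $\Gamma u\leq4C_2$ wherever $\chi>0$. Using \eqref{parts} once more,
\[
\langle1_U,Lu\rangle=\int_U(1-\chi)Lu+\int_U\Gamma(\chi,u)+\int\chi\,\Gamma(u,1_U)\leq\frac14+2\sqrt{C_2}\,\bigl\Vert\sqrt{\Gamma1_U}\bigr\Vert_1.
\]
As $\langle1_U,Lu_1\rangle\leq\langle1_U,Lu_s\rangle$, this proves \eqref{scale}.

Finally, for $\lambda\geq0$ we have
\[
\int_0^T\frac{\lambda\euler^{-t\lambda}}{1+t\lambda}\,\drm t\geq\int_0^T\lambda\euler^{-2t\lambda}\,\drm t\geq\frac{1-\euler^{-T\lambda}}2,\qquad
\int_0^T\frac{\lambda\,\drm t}{(1+t\lambda)^2}=\frac{T\lambda}{1+T\lambda}\leq1-\euler^{-T\lambda}.
\]
Integrating \eqref{scale} therefore gives $\frac14\langle1_U,1_U-P_T1_U\rangle\leq2C\sqrt T\Vert\sqrt{\Gamma1_U}\Vert_1$. The inner product equals $\frac12\Vert1_U-P_T1_U\Vert_1$.
\end{proof}

\begin{theorem}\label{thm:buser}
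Let $G$ satisfy $SC(\gamma,-\kappa)$ with $\gamma\leq\frac12$ and $\kappa\geq0$. Then,
\[
\lambda_1\leq C\left(\frac{h^2}{\qm}+h\sqrt{\frac\kappa{\qm}}\right),
\]
where $C$ depends only on $\gamma$ if $\gamma<\frac12$, and only on $D/\qm$ if $\gamma=\frac12$.
\end{theorem}

\begin{proof}
We conclude as in \cite{Led,KKRT}. Let $U$ attain $h$. The nonzero values of $\Gamma1_U$ are at least $\qm/2$, so $\Vert\sqrt{\Gamma1_U}\Vert_1\leq\sqrt{2/\qm}\,|\partial U|$. For $T:=1/(\lambda_1+\kappa)$, the spectral theorem and Proposition~\ref{prop:heat} give
\[
\tfrac12\lambda_1T\vol U\leq(1-\euler^{-\lambda_1T})\vol U\leq2\langle1_U,1_U-P_T1_U\rangle\leq C\sqrt{T/\qm}\,|\partial U|.
\]
Hence $\lambda_1\leq Ch\sqrt{(\lambda_1+\kappa)/\qm}$, and we solve for $\lambda_1$.
\end{proof}

Together with $\lambda_1\geq K$, this gives an isoperimetric form of the Lichnerowicz estimate.

\begin{corollary}
If $G$ satisfies $SC(\gamma,K)$ with $\gamma\leq\frac12$ and $K>0$, then $h\geq\sqrt{K\qm/C}$.
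\end{corollary}

\begin{remark}
At $\gamma=\frac12$, the constant in Proposition~\ref{prop:heat} cannot be universal. Take the path with five vertices, unit edge weights and $m=(1,R^{-2},R^{-1},R^{-2},1)$, where $R\geq1$. By \eqref{path}, the function $\rho+\frac12\Deg$ is at least $R^2$ at the first, third and fifth vertex, and at least $\frac R2+\frac58$ at the other two. So $(L+2\rho)\phi\geq0$ for $\phi=(1,2R^2,2R,2R^2,1)$. Let $U$ consist of the first two vertices. As $R\to\infty$, we have $\Vert\sqrt{\Gamma1_U}\Vert_1\to0$, whereas $\lambda_1$, and hence $\Vert1_U-P_11_U\Vert_1$, stays bounded below. We do not know whether the constant in Theorem~\ref{thm:buser} can be chosen universal at $\gamma=\frac12$.
\end{remark}

\section{The critical coefficient and the Harnack inequality}

For $\gamma>\frac12$, our theorems fail, and so do the Lichnerowicz estimate and the finiteness of the fundamental group from \cite{MR}. As there, the fundamental group is taken after filling all cycles of length three and four.

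\begin{theorem}
Let $\gamma>\frac12$. There are $K>0$ and weighted cycles of unbounded length, with all rates in $[\frac12,3]$, which satisfy $SC(\gamma,K)$ while $\lambda_1\to0$ and $\lambda_1/h^2\to\infty$. Their average distance is unbounded, and their fundamental group is $\Z$.
\end{theorem}

\begin{proof}
On $\Z/4N\Z$, first take unit edge weights, with $m=1$ at even and $m=\frac12$ at odd vertices. By \eqref{path}, the curvature is at least $1$ at even and at least $-1$ at odd vertices. With these lower bounds in place of $\rho$, the operator $\gamma L+\rho$ acts on $2$-periodic functions by
\[
\begin{pmatrix}2\gamma+1&-2\gamma\\-4\gamma&4\gamma-1\end{pmatrix}.
\]
This matrix has positive trace and determinant $2\gamma-1>0$. So its smallest eigenvalue, which we call $2K$, is positive and has a positive eigenvector $\phi$.

Now multiply $m(x)$ and $w(x,x+1)$ by $(A+d(x,\{0,2N\}))^{1/2}$. The rates and the curvature change by $O(1/A)$. For a large constant $A=A(\gamma)$, we therefore still have $(\gamma L+\rho)\phi\geq K\phi$. The volume has order $N^{3/2}$, so cutting at $0$ and $2N$ gives $h=O(N^{-3/2})$. In particular $\lambda_1\leq2h\to0$. On the other hand, $\sum_xw(x,x+1)^{-1}=O(N^{1/2})$. Every $f$ of mean zero thus satisfies
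\[
\Vert f\Vert_2^2\leq\vol V\,(\max f-\min f)^2\leq CN^2\cE(f).
\]
Hence $\lambda_1/h^2\geq cN$. The average distance has order $N$.
\end{proof}

Under \eqref{kato}, an eigenfunction $Lf=\lambda f$ satisfies $\Gamma f\leq2\euler^{1+KT}\lambda\Vert f\Vert_\infty^2$ \cite[Corollary~4.3]{MR}. No estimate of this kind follows from spectral positivity. Our example imitates the familiar failure of Lipschitz regularity of harmonic functions at the tip of a cone.

\begin{theorem}
Let $\gamma>0$. There are graphs $G_N$ satisfying $SC(\gamma,K_N)$ with $K_N>0$, with $D$ and $1/\qm$ bounded, and eigenfunctions $Lf_N=\lambda^{(N)}f_N$ such that
\[
\frac{\Vert\Gamma f_N\Vert_\infty}{\lambda^{(N)}\Vert f_N\Vert_\infty^2}\to\infty.
\]
\end{theorem}

\begin{proof}
Let $\beta>0$ be small. On the grid $\{-N,\dots,N\}^3$, put
\[
m(x):=(1+|x|^2)^\beta\euler^{-|x|^2/N^2},\qquad w(x,y):=\sqrt{m(x)m(y)}\quad\text{for }|x-y|=1.
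\]
To estimate $\rho(x)$, replace the term $\beta\log(1+|\cdot|^2)$ in $\log m$ by its affine Taylor polynomial at $x$. This gives a product of three paths, each with curvature at least $cN^{-2}$ by \eqref{path}. The rates near $x$ change by $O(\beta/(1+|x|^2))$, and so
\[
\rho(x)\geq cN^{-2}-C\beta(1+|x|^2)^{-1}.
\]
Hardy's inequality on $\Z^3$ states that $\sum_xF(x)^2/(1+|x|^2)\leq C\sum_{x\sim y}(\nabla_{xy}F)^2$ for finitely supported $F$ \cite{RS}. Applied to $F=(1-|x|/N)_+\sqrt m\,f$, it gives
\[
\int\frac{f^2}{1+|x|^2}\leq C\cE(f)+CN^{-2}\Vert f\Vert_2^2+C\beta^2\int\frac{f^2}{1+|x|^2}.
\]
For small $\beta=\beta(\gamma)$, we conclude that $SC(\gamma,\frac c2N^{-2})$ holds.

Let $f_N$ be the lowest eigenfunction that is odd in $x_1$, with $\Vert f_N\Vert_\infty=1$. By Perron-Frobenius on $\{x_1>0\}$, we may assume $x_1f_N\geq0$. Testing with $x_1$ shows $\lambda^{(N)}\leq CN^{-2}$.

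Suppose the ratio in the theorem is bounded along a subsequence. Then the functions $f_N(N\,\cdot)$ are uniformly Lipschitz. Along a further subsequence, $N^2\lambda^{(N)}\to\lambda$, and these functions converge uniformly to a Lipschitz function $F\neq0$ on $[-1,1]^3$ with $x_1F\geq0$. Let $r=|x|$. Pairing the eigenvalue equation with smooth test functions shows that
\[
\Delta_{\R^3}F+(2\beta/r-2r)\,\partial_rF+\lambda F=0
\]
weakly in the punctured open cube. So $F$ is real analytic there. The function $y(r):=\int_{S^2}F(r\theta)\theta_1\,\drm\theta$ solves
\[
y''+\left(\frac{2+2\beta}r-2r\right)y'+\left(\lambda-\frac2{r^2}\right)y=0,\qquad0<r<1.
\]
The indicial equation at $0$ is $\alpha(\alpha+1+2\beta)=2$, and both its roots are smaller than $1$. But $y=O(r)$ since $F$ is Lipschitz, so $y=0$. As $\theta_1F(r\theta)\geq0$, the function $F$ vanishes on the unit ball. By analyticity it vanishes everywhere, a contradiction.
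\end{proof}

\end{document}
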